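\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fano}{\mathbf{F}}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{The number of large linear spaces on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth complex complete intersection of dimension $2k$ and of codimension at least $2$ contains finitely many $k$-planes. We prove that, for a fixed multidegree, their number is at most $C^{k}k!$. When the degrees are pairwise distinct, this is the true order of growth, and it is reached by varieties built from the invariants of a reflection group. When two of the equations are quadratic, the growth is only exponential. The upper bounds also hold for the number of components of the variety of $k$-planes in dimension $2k+\delta$.
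\end{abstract}

\maketitle

\section{Introduction.}

How many linear spaces of half its dimension can a smooth complete intersection contain? Beyond the $27$ lines of a cubic surface, the classical answer is the following one:

\begin{prop}
(Reid \cite{Reid}). A smooth intersection of two quadrics in $\PP^{2k+2}$ contains exactly $4^{k+1}$ linear spaces of dimension $k$.
\end{prop}

For the other multidegrees the number depends on the variety, and the problem is to estimate its maximum. We work over $\CC$, we call $k$-plane a linear space of projective dimension $k\geq1$, and we study the following varieties:

\begin{hyp}\label{hyp}
The variety $X\subset\PP^{2k+\delta+c}$ is a smooth complete intersection of dimension $2k+\delta$, with $\delta\geq0$. It is defined by $c\geq2$ forms $F_{1},\dots,F_{c}$ of degrees $2\leq d_{1}\leq\dots\leq d_{c}=d$.
\end{hyp}

Let $\Fano_{k}(X)$ be the Fano variety of $k$-planes of $X$. The multidegree and $\delta$ being fixed, let $\nu(k)$ be the largest possible number of irreducible components of $\Fano_{k}(X)$. For $\delta=0$ the set $\Fano_{k}(X)$ is finite, and $\nu(k)$ is the maximal number of $k$-planes.

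The problem goes back to Segre's bound of $64$ lines on a quartic surface \cite{Segre}, \cite{RS}; see \cite{CHM}, \cite{BS}, \cite{BR} for surfaces of higher degree. Degtyarev \cite{Deg} obtained the bounds $42$ and $36$ for the lines on surfaces of multidegree $(2,3)$ and $(2,2,2)$. Degtyarev, Itenberg and Ottem \cite{DIO} proved that a smooth cubic fourfold has at most $405$ planes. These last results rest on Torelli theorems which are special to their dimension. In arbitrary dimension, Debarre and Starr \cite{Starr} proved finiteness for smooth hypersurfaces of degree at least $3$. The only estimate that we know in the literature for a general multidegree is the one given by B\'ezout's theorem in a chart of the Grassmannian: for $\delta=0$ it reads $\nu(k)\leq d^{(k+1)(k+c)}$, that is $\log\nu(k)=O(k^{2})$.

We prove:

\begin{thm}\label{main}
Fix $\delta$ and $d_{1},\dots,d_{c}$ as in Hypothesis \ref{hyp}. There is a constant $C$ with the following properties.\\
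A) For every $k\geq1$, we have $\nu(k)\leq C^{k}\,k!$.\\
B) Suppose that the degrees are pairwise distinct and let $g$ be their greatest common divisor. If $\delta=0$, or if $k+1\geq4(\delta+c-1)$, then $\nu(k)\geq g^{k+1}(k+1)!$. Therefore
\[
\log\nu(k)=k\log k+O(k).
\]
C) Suppose that $d_{1}=d_{2}=2$. Then $\nu(k)\leq C^{k}$. If moreover $\delta=0$, then $\nu(k)\geq2^{k+1}$.
\end{thm}

Explicit upper bounds are given in Theorem \ref{upper}. For example, the maximal number of $k$-planes on a $2k$-fold grows factorially in multidegree $(2,3)$, and exponentially in multidegree $(2,2,3)$.

The proof uses the pencil spanned by the Hessians of $F_{1}$ and $F_{2}$ at a general point of a $k$-plane. On that $k$-plane, no member of the pencil has a kernel of dimension $2$. By Kronecker's normal form, the $k$-plane is then recovered from the point and from a bounded number of linear forms. We thus apply B\'ezout's theorem to $O(k)$ unknowns, whereas the Grassmannian has dimension about $k^{2}$. The use of the normal form of a pencil is of course classical for two quadrics \cite{Reid}. The lower bound in B) adapts the construction of lines as graphs of automorphisms of a binary form \cite{CHM}, \cite{BS}.

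We do not determine the best constant $C$, and two kinds of multidegree are not settled. If a degree $\geq3$ is repeated and at most one equation is quadratic, we only obtain $2^{k+1}\leq\nu(k)\leq C^{k}k!$ for $\delta=0$. A single hypersurface is not covered, because our method needs a second equation. The last section gives what the method yields for hypersurfaces: the order of growth of the number of $k$-planes common to two smooth hypersurfaces of $\PP^{2k+1}$ with different degrees.

\section{The Hessian pencil along a linear space.}

\subsection{Notations and finiteness.}

We put $n=k+1$. Let $V$ be a vector space of dimension
\[
N=2n+m,\qquad m\geq0,
\]
and let $X\subset\PP(V)$ be the zero locus of $c\geq2$ forms $F_{1},\dots,F_{c}$ of degrees $2\leq d_{1}\leq\dots\leq d_{c}=d$. Under Hypothesis \ref{hyp}, we have $m=\delta+c-1$. We regard a point of $\Fano_{k}(X)$ as an $n$-dimensional subspace $\Lambda\subset V$. Its annihilator $\Lambda^{\perp}\subset V^{*}$ has dimension $n+m$.

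For $x\in V$, let $f_{j}(x)\in V^{*}$ be the differential of $F_{j}$ at $x$, and let $H_{j}(x):V\rightarrow V^{*}$ be its Hessian, which is the differential of $f_{j}$. Since $F_{j}$ vanishes on $\Lambda\in\Fano_{k}(X)$, we have
\[
f_{j}(x)\in\Lambda^{\perp},\qquad H_{j}(x)\Lambda\subset\Lambda^{\perp}\qquad(x\in\Lambda).
\]
The Zariski tangent space at $\Lambda$ to the Fano scheme is the space of linear maps $\psi:\Lambda\rightarrow V/\Lambda$ such that
\begin{equation}\label{tangent}
\langle f_{j}(x),\psi(x)\rangle=0\qquad\text{for all }x\in\Lambda\text{ and }1\leq j\leq c.
\end{equation}

The following statement is the analogue of \cite{Starr}.

\begin{prop}\label{finite}
Under Hypothesis \ref{hyp} with $\delta=0$, the set $\Fano_{k}(X)$ is finite.
\end{prop}

\begin{proof}
Let $\Lambda\in\Fano_{k}(X)$ and let $R$ be the ring of polynomials on $\Lambda$. In a basis of $\Lambda^{\perp}$, the maps $f_{1},\dots,f_{c}$ are the rows of a matrix $\varphi:R^{n+c-1}\rightarrow R^{c}$. Since $X$ is smooth, the maximal minors of $\varphi$ vanish simultaneously only at $0$. Their ideal $I$ has therefore grade $n=(n+c-1)-c+1$. Under this condition the Buchsbaum--Rim complex
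\[
\textstyle\bigwedge^{c+1}R^{n+c-1}\longrightarrow R^{n+c-1}\overset{\varphi}{\longrightarrow}R^{c}
\]
is exact \cite[Thm.~A2.10]{Eisenbud}. The entries of its first map lie in $I$. Hence the coordinates of a solution $\psi$ of (\ref{tangent}) are linear forms in $I$. But $I$ is generated in degree $\sum(d_{j}-1)\geq2$, so $\psi=0$. Every point of $\Fano_{k}(X)$ is thus isolated.
\end{proof}

\subsection{Kernels of the members of the pencil.}

For the upper bounds, we use smoothness only through the following condition on $\Lambda\in\Fano_{k}(X)$:
\begin{equation}\label{star}
\text{the maps }f_{1}\text{ and }f_{2}-tf_{1}\ (t\in\CC)\text{ have finite fibres on }\Lambda.
\end{equation}

\begin{lem}\label{condition}
Every $\Lambda\in\Fano_{k}(X)$ satisfies (\ref{star}) in each of the two following cases:\\
a) Hypothesis \ref{hyp} holds.\\
b) $d_{1}<d_{2}$, and both $F_{1}$ and $F_{2}$ define smooth hypersurfaces.
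\end{lem}

\begin{proof}
Consider a polynomial map whose homogeneous part of highest degree has positive degree and vanishes only at $0$. It is proper, so its fibres are compact affine varieties, hence finite. For the maps in (\ref{star}), this homogeneous part is $f_{1}$, or $f_{2}$, or $f_{2}-tf_{1}$; the last possibility occurs only if $d_{1}=d_{2}$. In case a), the covectors $f_{1}(x)$ and $f_{2}(x)$ are independent for $x\in\Lambda\setminus\{0\}$. In case b), they are both nonzero.
\end{proof}

For $x\in V$ and $t\in\CC$, we define the symmetric map
\[
P(x,t)=H_{2}(x)-tH_{1}(x):V\rightarrow V^{*}.
\]

\begin{prop}\label{kernels}
Suppose that $\Lambda$ satisfies (\ref{star}). For $x$ in a dense open subset of $\Lambda$, the map $H_{1}(x)|_{\Lambda}$ is injective and
\[
\dim\ker P(x,t)|_{\Lambda}\leq1\qquad\text{for every }t\in\CC.
\]
\end{prop}

\begin{proof}
Let $h$ be a polynomial map on $\Lambda$ with finite fibres. Let $Y$ be an irreducible component of the locus where the kernel of $dh$ has dimension at least $\rho$. By generic smoothness, the differential of $h|_{Y}$ has rank $\dim h(Y)=\dim Y$ at a general point of $Y$. Hence $\dim Y\leq n-\rho$.

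With $h=f_{1}|_{\Lambda}$ and $\rho=1$, we obtain the first assertion. With $h=(f_{2}-tf_{1})|_{\Lambda}$ and $\rho=2$, we see that the closed set
\[
\{(x,t)\in\Lambda\times\CC\ :\ \dim\ker P(x,t)|_{\Lambda}\geq2\}
\]
has fibres of dimension at most $n-2$ over $\CC$. Its dimension is at most $n-1$, so its image in $\Lambda$ is not dense.
\end{proof}

\subsection{Reconstruction of the linear space.}

We call \emph{type} a partition of $\{1,\dots,n\}$ into consecutive, possibly empty, intervals $I_{0},\dots,I_{m}$. There are $\binom{n+m}{m}\leq2^{N}$ types.

\begin{lem}\label{kronecker}
Let $A,B:E\rightarrow E'$ be linear maps, with $\dim E=n$ and $\dim E'=n+m$. Suppose that $A$ is injective and that $\dim\ker(B-tA)\leq1$ for all $t\in\CC$. Let $t_{1},\dots,t_{n}$ be distinct complex numbers. There exist a type $(I_{l})$, vectors $\xi_{0},\dots,\xi_{m}\in E'$ and a basis $v_{1},\dots,v_{n}$ of $E$ such that
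\[
(B-t_{i}A)v_{i}=\xi_{l}\qquad\text{for }i\in I_{l}.
\]
\end{lem}

\begin{proof}
We use Kronecker's normal form of a pencil \cite[Chap.~XII, \S5]{Gantmacher}. Since $A$ is injective, there is no block with more columns than rows, and no infinite elementary divisor. The pair $(A,B)$ is thus a direct sum of blocks of the following two kinds:\\
1) rectangular blocks $\CC[u]_{<p}\rightarrow\CC[u]_{\leq p}$ with $p\geq0$, where the index bounds the degree, $A$ is the inclusion and $B$ is the multiplication by $u$;\\
2) one square block, possibly of size $0$, where $A$ is the identity and $B$ is an endomorphism $T$.

By comparing dimensions, there are exactly $m$ rectangular blocks. The eigenspaces of $T$ have dimension $1$, so $T$ is cyclic: it is the multiplication by $u$ on $\CC[u]/(\chi)$ for some polynomial $\chi$.

Number the blocks from $0$ to $m$, and let the length of $I_{l}$ be the dimension of the source of the $l$-th block. In that block, put
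\[
\xi_{l}=\prod_{i\in I_{l}}(u-t_{i}),\qquad v_{i}=\prod_{i'\in I_{l}\setminus\{i\}}(u-t_{i'})\quad(i\in I_{l}),
\]
these polynomials being taken modulo $\chi$ in the square block. By Lagrange interpolation, the $v_{i}$ with $i\in I_{l}$ form a basis of the source of the block, and $(u-t_{i})v_{i}=\xi_{l}$.
\end{proof}

We want to solve these equations in $V$ by Cramer's rule. The map $P(x,t_{i})$ may be singular on $V$, but a correction of rank at most $m$ makes it invertible:

\begin{lem}\label{completion}
Let $P:V\rightarrow V^{*}$ be symmetric, injective on $\Lambda$, and such that $P\Lambda\subset\Lambda^{\perp}$. For general $e_{1},\dots,e_{m}\in\Lambda^{\perp}$, the map
\[
M=P+\sum_{l=1}^{m}e_{l}\otimes e_{l}
\]
is invertible. It coincides with $P$ on $\Lambda$.
\end{lem}

\begin{proof}
The last assertion is clear. Invertibility is an open condition, so it is enough to find one suitable choice of the $e_{l}$. Let $U\subset V$ be the annihilator of $P\Lambda$. It contains $\Lambda$, and $U/\Lambda$ has dimension $m$. The bilinear forms $P$ and $M$ descend to $U/\Lambda$. We choose the $e_{l}$ so that they induce a basis of $(U/\Lambda)^{*}$. After multiplying them by a large scalar, the form induced by $M$ on $U/\Lambda$ is nondegenerate.

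Suppose that $Mv=0$. For $w\in\Lambda$, we have $\langle Pw,v\rangle=\langle Mw,v\rangle=\langle Mv,w\rangle=0$, hence $v\in U$. The class of $v$ lies in the kernel of the form induced on $U/\Lambda$, hence $v\in\Lambda$. Then $Pv=Mv=0$, and $v=0$.
\end{proof}

\section{The upper bounds.}

\subsection{A form of B\'ezout's theorem.}

We need the following standard estimate.

\begin{lem}\label{bezout}
Let $a,b\geq1$. Let $Z\subset\CC^{r}\times\CC^{s}$ be defined by any number of polynomials of degree at most $a$ in the first group of variables and at most $b$ in the second. Then $Z$ has at most $\binom{r+s}{r}a^{r}b^{s}$ irreducible components.
\end{lem}

\begin{proof}
The line bundle $\mathcal{O}(a,b)$ embeds $\PP^{r}\times\PP^{s}$ as a variety of degree $\binom{r+s}{r}a^{r}b^{s}$, and $Z$ is an open subset of a linear section of that variety. The number of irreducible components of an intersection of projective varieties is at most the product of their degrees \cite[Ex.~12.3.1]{Fulton}.
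\end{proof}

\subsection{The number of components of the Fano variety.}

\begin{thm}\label{upper}
Suppose that every $\Lambda\in\Fano_{k}(X)$ satisfies (\ref{star}), and put $\mu=m+1$, so that $N=2k+\mu+1$.\\
a) The number of irreducible components of $\Fano_{k}(X)$ is at most
\[
(4\mu d)^{2\mu N}\,(d^{2}N)^{k+\mu}.
\]
b) If $d_{1}=d_{2}=2$, it is at most $(2\mu d)^{2\mu N}$.
\end{thm}

\begin{proof}
In each irreducible component of $\Fano_{k}(X)$, we choose a point which lies in no other component. We have to bound the cardinality of the finite set $\mathcal{L}$ so obtained.

\textbf{Choice of a slice and of the numbers $t_{i}$.} Let $V_{0}\subset V$ be a common complement of the spaces $\Lambda\in\mathcal{L}$. For $v\in V$, the affine space $\Sigma=v+V_{0}$ has dimension
\[
r=n+m=k+\mu.
\]
It meets each $\Lambda\in\mathcal{L}$ in one point $x_{\Lambda}$, the projection of $v$ along $V_{0}$. We take $v$ general, so that every $x_{\Lambda}$ satisfies the conclusion of Proposition \ref{kernels}.

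As $H_{1}(x_{\Lambda})$ is injective on $\Lambda$, so is $P(x_{\Lambda},t)$ for all but finitely many $t$. We can therefore fix distinct numbers $t_{1},\dots,t_{n}$ such that $P(x_{\Lambda},t_{i})$ is injective on $\Lambda$ for all $i$ and all $\Lambda\in\mathcal{L}$.

\textbf{The equations.} Fix a type $I=(I_{l})$. The unknowns are
\[
x\in\Sigma,\qquad y=(e_{1},\dots,e_{m},\xi_{0},\dots,\xi_{m})\in(V^{*})^{2m+1}.
\]
The second group consists of $s=(2\mu-1)N$ variables. Having fixed a basis of $V$, we denote by $\adj$ the adjugate of a matrix and we put
\[
M_{i}=P(x,t_{i})+\sum_{l=1}^{m}e_{l}\otimes e_{l},\qquad u_{i}(x,y)=\adj(M_{i})\,\xi_{l}\in V\quad(i\in I_{l}).
\]
The entries of $P(x,t_{i})$ have degree at most $d_{2}-2$ in $x$. Hence $u_{i}$ has degree at most $(N-1)(d_{2}-2)$ in $x$. Expand a minor of $M_{i}$ by multilinearity in its columns. The matrix $\sum e_{l}\otimes e_{l}$ has rank at most $m$, so every term which uses more than $m$ of its columns vanishes. Hence $u_{i}$ has degree at most $2m+1=2\mu-1$ in $y$.

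Let $Z_{I}$ be the set of pairs $(x,y)$ such that $F_{1},\dots,F_{c}$ vanish on the span of $u_{1},\dots,u_{n}$. It is defined by the coefficients, with respect to $\tau_{1},\dots,\tau_{n}$, of the polynomials $F_{j}(\sum\tau_{i}u_{i})$. These coefficients have degree at most
\[
a=d^{2}N\ \text{ in }x,\qquad b=(2\mu-1)d\ \text{ in }y.
\]
Let $Z_{I}^{\circ}\subset Z_{I}$ be the open subset where the $u_{i}$ are independent. Their span defines a morphism $\pi_{I}:Z_{I}^{\circ}\rightarrow\Fano_{k}(X)$.

\textbf{Every $\Lambda\in\mathcal{L}$ is in the image of some $\pi_{I}$.} Take $x=x_{\Lambda}$. We apply Lemma \ref{kronecker} to $E=\Lambda$, $E'=\Lambda^{\perp}$, $A=H_{1}(x)|_{\Lambda}$ and $B=H_{2}(x)|_{\Lambda}$. We obtain a type $I$, covectors $\xi_{0},\dots,\xi_{m}$ and a basis $v_{1},\dots,v_{n}$ of $\Lambda$ such that $P(x,t_{i})v_{i}=\xi_{l}$ for $i\in I_{l}$. By Lemma \ref{completion}, a general choice of $e_{1},\dots,e_{m}\in\Lambda^{\perp}$ makes all the $M_{i}$ invertible, and $M_{i}v_{i}=\xi_{l}$. Thus
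\[
u_{i}(x,y)=\det(M_{i})\,v_{i}.
\]
The point $(x,y)$ lies in $Z_{I}^{\circ}$ and its image is $\Lambda$.

\textbf{The count.} The image of an irreducible component of $Z_{I}^{\circ}$ is contained in an irreducible component of $\Fano_{k}(X)$. It contains therefore at most one element of $\mathcal{L}$. There are at most $2^{N}$ types, so Lemma \ref{bezout} gives
\[
|\mathcal{L}|\leq2^{N}\binom{r+s}{r}a^{r}b^{s}.
\]
We have $2^{N}b^{s}\leq(2\mu d)^{2\mu N}$ and $\binom{r+s}{r}\leq2^{r+s}\leq2^{2\mu N}$. This proves a).

If $d_{1}=d_{2}=2$, the equations of $Z_{I}$ do not involve $x$. Lemma \ref{bezout}, applied to the variables $y$ alone, gives $|\mathcal{L}|\leq2^{N}b^{s}$. This proves b).
\end{proof}

Under Hypothesis \ref{hyp}, Theorem \ref{upper} applies by Lemma \ref{condition}, with $\mu=\delta+c$. The numbers $\mu$ and $d$ are fixed, and we have $N\leq(\mu+3)k$ and $k^{k}\leq e^{k}k!$. Part A) of Theorem \ref{main} and the upper bound in part C) follow.

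\section{Complete intersections with many linear spaces.}

In this section $m=\delta+c-1$, and the coordinates of $V$ are
\[
(x,y,z)=(x_{1},\dots,x_{n},y_{1},\dots,y_{n},z_{1},\dots,z_{m}).
\]
We use twice the fact that, for $p\leq q$, the matrices of size $p\times q$ and of rank $<p$ have codimension $q-p+1$.

\subsection{Graphs of the elements of a reflection group.}

Suppose that $d_{1}<\dots<d_{c}$, and let $g$ be the greatest common divisor of the degrees. Let $W=G(g,1,n)$ be the group of monomial matrices whose nonzero entries are $g$-th roots of unity. It is a reflection group of order $g^{n}n!$ \cite{ST}, and it preserves the power sums of degrees $d_{1},\dots,d_{c}$. We put
\[
F_{j}=\sum_{i=1}^{n}\big(x_{i}^{d_{j}}-y_{i}^{d_{j}}\big)+\sum_{l=1}^{m}z_{l}\,G_{jl}(x,y,z),
\]
where $G_{jl}$ is a form of degree $d_{j}-1$. The zero locus $X$ contains the graphs
\[
\Lambda_{w}=\{(x,wx,0)\ :\ x\in\CC^{n}\},\qquad w\in W.
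\]

\begin{prop}\label{graphs}
Suppose that the forms $G_{jl}$ are general.\\
a) The variety $X$ satisfies Hypothesis \ref{hyp}.\\
b) If $\delta=0$ or $n\geq4m$, every $\Lambda_{w}$ is an isolated point of $\Fano_{k}(X)$.
\end{prop}

\begin{proof}
a) Each $F_{j}$ is a general member of a linear system whose base locus lies in $\{z=0\}$. By Bertini's theorem, the differentials of the $F_{j}$ are independent at the points of $X$ outside $\{z=0\}$.

At a point $p=(x,y,0)\neq0$, the Jacobian matrix is $\big(J(p)\mid G(p)\big)$. Here $G(p)=(G_{jl}(p))$, and the columns of $J(p)$ are the vectors $\gamma(x_{i})$ and $-\gamma(y_{i})$, where
\[
\gamma(u)=(d_{1}u^{d_{1}-1},\dots,d_{c}u^{d_{c}-1}).
\]
The rank of $J(p)$ is at least $1$. For $1\leq\rho<c$, let $Y_{\rho}$ be the cone where it equals $\rho$. At a point of $Y_{\rho}$, some $\rho$ columns span the column space $L\neq\CC^{c}$. Since the degrees are distinct, only finitely many $u$ satisfy $\gamma(u)\in L$. Thus $\rho$ of the coordinates of $p$ determine the others up to finitely many choices, and $\dim\PP(Y_{\rho})\leq\rho-1$.

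For a fixed $p\in Y_{\rho}$, the matrix $G(p)$ takes all values when the forms $G_{jl}$ vary. The Jacobian matrix has rank $<c$ if and only if the map $\CC^{m}\rightarrow\CC^{c}/L$ induced by $G(p)$ is not onto. This condition has codimension
\[
m-(c-\rho)+1\geq\rho>\dim\PP(Y_{\rho}).
\]
For general $G_{jl}$, it holds therefore at no point of $Y_{\rho}$.

b) For $\delta=0$, we apply Proposition \ref{finite}. Suppose that $n\geq4m$. We identify $V/\Lambda_{w}$ with the subspace $\{y=0\}$, and we write a tangent vector at $\Lambda_{w}$ as $\psi=(\alpha,0,\beta)$, where the $\alpha_{i}$ and $\beta_{l}$ are linear forms in $x$. For $j=c$, equation (\ref{tangent}) reads
\begin{equation}\label{rigid}
d\sum_{i=1}^{n}x_{i}^{d-1}\alpha_{i}(x)+\sum_{l=1}^{m}G_{cl}(x,wx,0)\,\beta_{l}(x)=0.
\end{equation}
Having only the zero solution is an open condition on the forms $G_{cl}$, and $W$ is finite. It is thus enough to check this condition for one choice of these forms. Note that $d\geq3$, and take
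\[
G_{cl}=x_{4l-3}^{d-2}\,x_{4l-2}+x_{4l-1}^{d-2}\,x_{4l}.
\]
The $2m$ monomials used here involve disjoint pairs of variables. Given $i$ and $l$, let $q$ be a monomial of $G_{cl}$ which does not involve $x_{i}$. The monomial $x_{i}q$ involves exactly three variables. It does not occur in the first sum of (\ref{rigid}), and $q$ is the only one of our $2m$ monomials which divides it. Its coefficient in (\ref{rigid}) is therefore the coefficient of $x_{i}$ in $\beta_{l}$. Hence $\beta=0$. The monomials $x_{i}^{d-1}x_{i'}$ are pairwise distinct because $d\geq3$, hence $\alpha=0$.
\end{proof}

Since $W$ has order $g^{k+1}(k+1)!$, part B) of Theorem \ref{main} is proved.

\subsection{Coordinate subspaces.}

The multidegree is now arbitrary.

\begin{prop}\label{coordinate}
There is a variety $X$ which satisfies Hypothesis \ref{hyp} and contains $2^{k+1}$ distinct $k$-planes.
\end{prop}

\begin{proof}
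Take
\[
F_{j}=\sum_{i=1}^{n}x_{i}y_{i}\,K_{ji}+\sum_{l=1}^{m}z_{l}\,G_{jl},
\]
where $K_{ji}$ and $G_{jl}$ are general forms of degrees $d_{j}-2$ and $d_{j}-1$. The base locus
\[
B=\{z=0,\ x_{1}y_{1}=\dots=x_{n}y_{n}=0\}
\]
is a union of $2^{n}$ distinct $k$-planes. By Bertini's theorem, it remains to check that the Jacobian matrix has rank $c$ along $B$.

The points of $B$ with exactly $\rho\geq1$ nonzero coordinates form a set of dimension $\rho-1$. At such a point $p$, exactly $\rho$ of the differentials $d(x_{i}y_{i})$ are nonzero, and together with the $dz_{l}$ they are independent. The Jacobian matrix has thus the rank of the matrix of size $c\times(\rho+m)$ formed by the corresponding values $K_{ji}(p)$ and by the $G_{jl}(p)$. These values are arbitrary, and the rank drops in codimension $\rho+m-c+1\geq\rho$. For general forms, it drops nowhere on $B$.
\end{proof}

For $\delta=0$, these $k$-planes are isolated by Proposition \ref{finite}. This completes the proof of Theorem \ref{main}. The results for $\delta=0$ are gathered in the following table.

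\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Multidegree ($c\geq2$) & Lower bound for $\nu(k)$ & Upper bound for $\nu(k)$\\
\hline
distinct degrees & $g^{k+1}(k+1)!$ & $C^{k}k!$\\
\hline
at least two quadrics & $2^{k+1}$ & $C^{k}$\\
\hline
other cases & $2^{k+1}$ & $C^{k}k!$\\
\hline
\end{tabular}
\end{center}

\section{Linear spaces common to two hypersurfaces.}

Theorem \ref{upper} does not require the hypersurfaces $\{F_{j}=0\}$ to meet transversally. We deduce:

\begin{thm}\label{common}
Fix $2\leq d_{1}<d_{2}$ and let $g=\gcd(d_{1},d_{2})$. Let $\nu'(k)$ be the maximal number of $k$-planes common to two smooth hypersurfaces of $\PP^{2k+1}$ of degrees $d_{1}$ and $d_{2}$. There is a constant $C$ such that, for all $k\geq1$,
\[
g^{k+1}(k+1)!\leq\nu'(k)\leq C^{k}k!.
\]
\end{thm}

\begin{proof}
Since $d_{2}\geq3$, the second hypersurface contains finitely many $k$-planes \cite{Starr}. By Lemma \ref{condition} b), Theorem \ref{upper} applies to the intersection, with $m=0$, and gives the upper bound. The two Fermat hypersurfaces
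\[
\sum_{i=1}^{n}x_{i}^{d_{j}}=\sum_{i=1}^{n}y_{i}^{d_{j}},\qquad j=1,2,
\]
contain the graphs of all the elements of $G(g,1,n)$, and this gives the lower bound.
\end{proof}

\end{document}
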